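\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\calclayout

\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\F}{\mathsf{F}}
\newcommand{\mpp}{m_{\mathbf p}}

\begin{document}

\title[Biased adjacent-transposition chains]{A Short Proof of the Spectral Gap Bound for Biased Adjacent-Transposition Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the Greaves--Zhu lower bound on the spectral gap of the biased adjacent-transposition chain, which implies Fill's gap conjecture.
The proof rests on one observation: for a function of the first of three consecutive labels, the energy of swapping the first two labels is an exact multiple of the variance.
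This identity and the Cauchy--Schwarz inequality replace both the six-state eigenvalue computation and the singular-value argument of earlier proofs.
The extremal regular chains and the multiplicity of their second-largest eigenvalue can be read off from the same argument.
\end{abstract}

{\noindent \it Keywords:} spectral gap, adjacent transposition, biased permutation, variance, random tournament.

{\noindent \it Mathematics Subject Classification (2020):} 60J10; 05E18.

\section{Introduction}

Shuffling by adjacent transpositions is a basic Markov chain on permutations.
Without bias, its spectral gap is known exactly from the work of Bacher~\cite{B} and Wilson~\cite{W}.
When each pair of labels has its own preferred order, the chain loses its symmetry, and mixing bounds have been obtained under various hypotheses on the bias~\cite{BMRS,GLV}.

In notes from 2003, Fill~\cite{Fill} conjectured that a bias satisfying a natural monotonicity condition can never decrease the gap.
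Greaves and Zhu~\cite{GZ} proved this in 2026, by means of a lower bound valid for every bias.
The cases of equality were determined in~\cite{GZ} and by Jain and Mizgerd~\cite{JM}.
The purpose of this paper is to give a simpler proof of the Greaves--Zhu bound, in which no matrix is diagonalised and no earlier result is assumed.

\subsection{The biased chain}

Throughout, $n\ge3$, and $x=(x_1,\dots,x_n)\in\Sn$ is an ordering of the labels $[n]=\{1,\dots,n\}$.
We write $x^{\tau_r}$ for $x$ with the labels in positions $r$ and $r+1$ exchanged.
A \emph{probability vector} $\mathbf p$ consists of numbers $p_{i,j}\in(0,1)$, for distinct $i,j\in[n]$, with $p_{i,j}+p_{j,i}=1$.
From the state $x$, the chain picks $r\in[n-1]$ uniformly and moves to $x^{\tau_r}$ with probability $p_{x_{r+1},x_r}$; otherwise it stays at $x$.
Let $K$ be its transition matrix.
The \emph{spectral gap} $\lambda_K$ is $1$ minus the second-largest eigenvalue of $K$.

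Fill's monotonicity condition can be stated as follows: $\mathbf p$ is \emph{regular} if
\begin{equation}\label{eq:regular}
\tfrac12\le p_{j,k}\le p_{i,\ell}\qquad\text{whenever } i\le j<k\le \ell.
\end{equation}
A label $i$ is \emph{neutral} if $p_{i,j}=1/2$ for every $j\ne i$, and $\mathbf p$ is \emph{uniform} if every label is neutral.

\subsection{Main results}

For distinct labels $a,b,c$, put
\[
m_{a,b,c}:=\sqrt{p_{a,b}p_{b,c}p_{c,a}+p_{b,a}p_{c,b}p_{a,c}},
\qquad
\mpp:=\max_{a,b,c}m_{a,b,c}.
\]
If each pair of labels plays an independent match, which $i$ wins against $j$ with probability $p_{i,j}$, then $m_{a,b,c}^2$ is the probability that $a$, $b$ and $c$ beat one another in a cycle.

\begin{theorem}[{Greaves and Zhu~\cite[Theorem 1.1]{GZ}}]\label{thm:main}
For every probability vector $\mathbf p$,
\[
\lambda_K\ge\frac{1-2\mpp\cos(\pi/n)}{n-1}.
\]
\end{theorem}

Write $\gamma:=1-\cos(\pi/n)$.
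For regular vectors, the theorem gives Fill's conjecture.

\begin{corollary}\label{cor:fill}
If $\mathbf p$ is regular, then $\lambda_K\ge\gamma/(n-1)$, with equality when $\mathbf p$ is uniform.
\end{corollary}

Our proof also leads quickly to the description of the extremal chains.

\begin{theorem}[{\cite[Theorems 1.4 and 1.5]{GZ}, \cite{JM}}]\label{thm:mult}
Let $\mathbf p$ be regular, with set of neutral labels $H$.
The multiplicity of $1-\gamma/(n-1)$ as an eigenvalue of $K$ is $n-1$ if $|H|\in\{n-2,n\}$, and is $|H|$ otherwise.
In particular, $\lambda_K=\gamma/(n-1)$ if and only if $H\neq\emptyset$.
\end{theorem}

\subsection{Proof strategy}

We keep the framework of~\cite{GZ}, in the form used in~\cite{JM}.
The operator $(n-1)(I-K)$ is a sum of orthogonal projections $\F_r$, of which non-consecutive ones commute, and the heart of the matter is the inequality
\begin{equation}\label{eq:key}
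\langle \F_rf,\F_{r+1}f\rangle\ge-\mpp\,\|\F_rf\|\,\|\F_{r+1}f\|.
\end{equation}
Deducing a gap from pairwise estimates of this kind is an established method; see Fannes, Nachtergaele and Werner~\cite{FNW}, Kassabov~\cite{Kas}, and the account of the Bochner method by Leake and Li~\cite{LL}.

In~\cite{GZ} and~\cite{JM}, inequality~\eqref{eq:key} has two ingredients.
One is the spectrum of a $6\times6$ matrix with three parameters, which Fill found by computer algebra.
The other is a lemma on pairs of projections, proved by turning singular vectors of their product into eigenvectors of their sum~\cite[Lemma~2.4]{GZ}.
The contribution of this paper is to do without both.
Among three consecutive labels, the weight of the swap $abc\leftrightarrow bac$ factorises as the weight of ``$a$ comes first'' times the weight of ``$b$ comes first''.
The energy of a function of the first label is therefore a multiple of its variance, and the multiplier is the probability that three players do not form a cycle (Lemma~\ref{lem:variance}).
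One application of Cauchy--Schwarz then gives~\eqref{eq:key}.

To finish, we test the eigenvalue equation at a single position, chosen by the classical maximum principle of Barta~\cite{Barta}.
This takes the place of the tridiagonal eigenvalue problem in~\cite{GZ,JM}.
As in~\cite{JM}, Fill's similarity between $K$ and $I-K$ is not needed.

The whole proof of Theorem~\ref{thm:main} is contained in Sections~\ref{sec:local} and~\ref{sec:gap}.
The remaining subsections derive Corollary~\ref{cor:fill} and Theorem~\ref{thm:mult}.

\section{Projections and variances}\label{sec:local}

Give $\mathbb R^{\Sn}$ the inner product defined by the unnormalised stationary measure:
\[
\langle f,g\rangle:=\sum_{x\in\Sn}\mu(x)f(x)g(x),
\qquad
\mu(x):=\prod_{1\le s<t\le n}p_{x_s,x_t}.
\]

\subsection{Elementary difference operators}

For $r\in[n-1]$, define
\[
\F_rf(x):=p_{x_{r+1},x_r}\bigl(f(x)-f(x^{\tau_r})\bigr),
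\qquad
L:=\sum_{r=1}^{n-1}\F_r=(n-1)(I-K).
\]
The kernel $V_r$ of $\F_r$ consists of the functions invariant under $x\mapsto x^{\tau_r}$.
The first lemma is due to Greaves and Zhu~\cite[Lemmas 2.1 and 2.3]{GZ}.

\begin{lemma}\label{lem:proj}
Each $\F_r$ is an orthogonal projection.
If $|r-s|\ge2$, then $\langle\F_rf,\F_sf\rangle=\|\F_s\F_rf\|^2$.
\end{lemma}

\begin{proof}
The weight $\mu(x)p_{x_{r+1},x_r}$ is the same for $x$ and $x^{\tau_r}$, so
\begin{equation}\label{eq:energy}
\langle\F_rf,g\rangle=\sum_{\{x,x^{\tau_r}\}}\mu(x)p_{x_{r+1},x_r}\bigl(f(x)-f(x^{\tau_r})\bigr)\bigl(g(x)-g(x^{\tau_r})\bigr).
\end{equation}
Thus $\F_r$ is self-adjoint.
It is idempotent because $\F_rf(x)-\F_rf(x^{\tau_r})=f(x)-f(x^{\tau_r})$.
If $|r-s|\ge2$, then $\F_r$ and $\F_s$ read and move disjoint pairs of positions, so they commute.
Their product is then an orthogonal projection, which gives the second claim.
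\end{proof}

It follows that $L$ is positive semidefinite, with kernel $\bigcap_rV_r$, the constant functions.
Hence $(n-1)\lambda_K$ is the smallest positive eigenvalue of $L$.

\subsection{A variance identity on three labels}

Fix $r\in[n-2]$.
A \emph{hexagon} is a set $X$ of six permutations that agree outside positions $r,r+1,r+2$.
If $a,b,c$ are the labels in those positions, we write $m_X:=m_{a,b,c}$, and we denote the elements of $X$ by the words $abc$, $bac$, and so on.

\begin{lemma}\label{lem:variance}
Suppose that $v\in V_{r+1}$ has $\mu$-mean zero on every hexagon. Then
\[
\|\F_rv\|^2=\sum_X(1-m_X^2)\sum_{x\in X}\mu(x)v(x)^2\ge(1-\mpp^2)\|v\|^2.
\]
\end{lemma}

\begin{proof}
Fix a hexagon $X$ with labels $a,b,c$, and put
\[
\alpha_a:=p_{a,b}p_{a,c},\qquad \alpha_b:=p_{b,a}p_{b,c},\qquad \alpha_c:=p_{c,a}p_{c,b}.
\]
Among three players, either exactly one beats both others or the results form a cycle.
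Hence $\alpha_a+\alpha_b+\alpha_c=1-m_X^2$.
We have $\mu(abc)=Cp_{a,b}p_{a,c}p_{b,c}$, where $C>0$ is the same for all six orders, since every other label lies on one side of all three.
So, for each order,
\[
\mu(abc)+\mu(acb)=C\alpha_a,
\qquad
\mu(abc)\,p_{b,a}=C\alpha_a\alpha_b.
\]
On $X$, the function $v$ depends only on the first letter $i\in\{a,b,c\}$; call its value $v_i$.
The mean-zero condition says that $\sum_i\alpha_iv_i=0$.
By~\eqref{eq:energy}, the contribution of $X$ to $\|\F_rv\|^2=\langle\F_rv,v\rangle$ is
\begin{align*}
C\sum_{\{i,j\}}\alpha_i\alpha_j(v_i-v_j)^2
&=C\Bigl(\sum_i\alpha_i\Bigr)\Bigl(\sum_i\alpha_iv_i^2\Bigr)-C\Bigl(\sum_i\alpha_iv_i\Bigr)^2\\
&=(1-m_X^2)\sum_{x\in X}\mu(x)v(x)^2.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:key}
Inequality~\eqref{eq:key} holds for every $f\in\mathbb R^{\Sn}$.
\end{lemma}

\begin{proof}
Write $f=u+v+w$ with $u\in V_r$, $v\in V_{r+1}$ and $w\perp V_r+V_{r+1}$.
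A function that is constant on each hexagon lies in $V_r\cap V_{r+1}$.
By moving such a function from $v$ to $u$, we may assume that $v$ has mean zero on every hexagon.
Put $\theta:=1-\mpp^2>0$, so that $\theta\|v\|^2\le\|\F_rv\|^2$ by Lemma~\ref{lem:variance}.

Both projections fix $w$.
Hence $\F_rf=\F_rv+w$ is an orthogonal decomposition, and $\langle w,\F_{r+1}f\rangle=\|w\|^2$.
Since $v\perp\F_{r+1}f$, we obtain
\begin{equation}\label{eq:split}
\langle\F_rf,\F_{r+1}f\rangle=\langle\F_rv-\theta v,\F_{r+1}f\rangle+\|w\|^2.
\end{equation}
Moreover,
\begin{equation}\label{eq:norm}
\|\F_rv-\theta v\|^2=(1-2\theta)\|\F_rv\|^2+\theta^2\|v\|^2\le(1-\theta)\|\F_rv\|^2\le\mpp^2\|\F_rf\|^2.
\end{equation}
Applying Cauchy--Schwarz in~\eqref{eq:split} gives the result.
\end{proof}

\section{The gap and the extremal chains}

\subsection{The lower bound}\label{sec:gap}

Put $\sigma_s:=\sin(s\pi/n)$ and $\F_0:=\F_n:=0$.

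\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Lf=\lambda f$ with $f\ne0$ and $\lambda>0$.
The vectors $\F_sf$ are not all zero, so we may scale $f$ so that $\|\F_sf\|\le\sigma_s$ for all $s$, with equality at some $r\in[n-1]$.
By Lemmas~\ref{lem:proj} and~\ref{lem:key},
\begin{equation}\label{eq:max}
\begin{aligned}
\lambda\sigma_r^2=\langle\F_rf,Lf\rangle=\sum_{s}\langle\F_rf,\F_sf\rangle
&\ge\sigma_r^2-\mpp\sigma_r(\sigma_{r-1}+\sigma_{r+1})\\
&=\bigl(1-2\mpp\cos(\pi/n)\bigr)\sigma_r^2.
\end{aligned}
\end{equation}
Divide by $\sigma_r^2$ and take $\lambda=(n-1)\lambda_K$.
\end{proof}

\subsection{Regular probability vectors}

Corollary~\ref{cor:fill} follows from Theorem~\ref{thm:main} and the next two lemmas, both of which are known.
The first is due to Fill~\cite{Fill}, and the calculation is the one in~\cite{JM}.

\begin{lemma}\label{lem:half}
If $\mathbf p$ is regular and $i<j<k$, then $m_{i,j,k}\le1/2$, with equality only if $p_{i,j}=p_{j,k}=1/2$.
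\end{lemma}

\begin{proof}
Let $q:=\max(p_{i,j},p_{j,k})$.
By~\eqref{eq:regular}, we have $p_{i,j},p_{j,k}\ge1/2$ and $p_{i,k}\ge q$, so
\[
m_{i,j,k}^2=p_{i,j}p_{j,k}-p_{i,k}(p_{i,j}+p_{j,k}-1)\le q(1-q)\le\tfrac14.
\]
Equality forces $q=1/2$.
\end{proof}

The second concerns Wilson's functions~\cite{W},
\[
\mathfrak f_i(x):=\phi(x^{-1}(i)),\qquad\text{where }\phi(s):=\cos\frac{(2s-1)\pi}{2n}.
\]

\begin{lemma}\label{lem:wilson}
If $i$ is neutral, then $L\mathfrak f_i=\gamma\mathfrak f_i$.
\end{lemma}

\begin{proof}
If $i$ is in position $s$ of $x$, then
\[
L\mathfrak f_i(x)=\tfrac12\bigl(\phi(s)-\phi(s-1)\bigr)+\tfrac12\bigl(\phi(s)-\phi(s+1)\bigr)=\gamma\phi(s).
\]
This is also valid for $s=1$ and $s=n$, because $\phi(0)=\phi(1)$ and $\phi(n+1)=\phi(n)$.
\end{proof}

\subsection{The extremal eigenspace}

From now on $\mathbf p$ is regular and $U:=\ker(L-\gamma I)$.
The multiplicity in Theorem~\ref{thm:mult} is $\dim U$.
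We show that an element of $U$ is determined by a function on the labels.
The idea of examining $\F_1f$ comes from~\cite{JM}, and the additivity in the proof below corresponds to the orbital relation found there by a matrix calculation.

\begin{lemma}\label{lem:potential}
For each $f\in U$, there is a unique $\psi_f\colon[n]\to\mathbb R$ with $\psi_f(1)=0$ and
\[
f(x)-f(x^{\tau_1})=\psi_f(x_1)-\psi_f(x_2)\qquad\text{for all }x\in\Sn.
\]
The linear map $f\mapsto\psi_f$ is injective, and $\psi_f$ is constant on $\{a,b,c\}$ whenever $m_{a,b,c}<1/2$.
\end{lemma}

\begin{proof}
Uniqueness and linearity are clear.
Let $f\in U$ be non-zero, and scale it as in Section~\ref{sec:gap}.
Since $\mpp\le1/2$ and $\lambda=\gamma$, we must have $\mpp=1/2$ and equality in every estimate used in~\eqref{eq:max}.
In particular, $\|\F_{r\pm1}f\|=\sigma_{r\pm1}$.
We can therefore lower $r$ one step at a time, and assume that $r=1$.
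Then $\F_1f$ and $\F_2f$ are non-zero, $\F_s\F_1f=0$ for $s\ge3$, and~\eqref{eq:key} is an equality for $r=1$.

Since $\F_1f\in V_s$ for all $s\ge3$, the difference $f(x)-f(x^{\tau_1})$ depends only on $(x_1,x_2)$; call it $\delta(x_1,x_2)$.
Decompose $f=u+v+w$ as in the proof of Lemma~\ref{lem:key}.
By~\eqref{eq:split} and~\eqref{eq:norm}, equality in~\eqref{eq:key} forces $w=0$ and $\|\F_1v\|^2=\theta\|v\|^2$.
By Lemma~\ref{lem:variance}, the latter means that $v$ vanishes on every hexagon with $m_X<1/2$.

Now $f=u+v$ with $u\in V_1$, so on a hexagon with labels $a,b,c$ we have $\delta(i,j)=v_i-v_j$ for distinct $i,j\in\{a,b,c\}$.
Thus $\delta$ is antisymmetric and $\delta(a,b)+\delta(b,c)=\delta(a,c)$, and all three terms vanish if $m_{a,b,c}<1/2$.
The required function is given by $\psi_f(1):=0$ and $\psi_f(a):=\delta(a,1)$ for $a\ne1$.
It is non-zero because $\F_1f\ne0$.
\end{proof}

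\begin{proof}[Proof of Theorem~\ref{thm:mult}]
Let $J:=\{2,\dots,n-1\}$.
If $1$ or $n$ is neutral, then $p_{1,n}=1/2$, and $\mathbf p$ is uniform by~\eqref{eq:regular}.
So either $H=[n]$ or $H\subseteq J$, and $|H|\in\{n-2,n\}$ exactly when $J\subseteq H$.

We first bound $\dim U$ from above.
Lemma~\ref{lem:potential} gives $\dim U\le n-1$ in all cases.
Suppose that $J\not\subseteq H$.
For each $b\in J\setminus H$, regularity gives $p_{1,b}>1/2$ or $p_{b,n}>1/2$.
Then $m_{1,b,n}<1/2$ by Lemma~\ref{lem:half}, so $\psi_f(b)=\psi_f(n)=\psi_f(1)=0$ for every $f\in U$.
Thus $\psi_f$ vanishes outside $H$, and $\dim U\le|H|$.

For the lower bound, let $i\in H\setminus\{1\}$.
Then $\mathfrak f_i\in U$, and $\psi_{\mathfrak f_i}$ is $\phi(1)-\phi(2)\neq0$ times the indicator function of $i$.
Hence $\dim U\ge|H\setminus\{1\}|$, which matches the upper bound unless $H=J$.

When $H=J$, we need one more eigenvector, and we use the one from~\cite{GZ} (see also~\cite{JM}).
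Put $h:=\mathfrak f_1-\mathfrak f_n$ and $\mathfrak g:=\varepsilon h$, where $\varepsilon(x):=p_{n,1}$ if $1$ precedes $n$ in $x$, and $\varepsilon(x):=p_{1,n}$ otherwise.
We claim that
\[
\F_r\mathfrak g(x)=\varepsilon(x)\cdot\tfrac12\bigl(h(x)-h(x^{\tau_r})\bigr).
\]
If $\{x_r,x_{r+1}\}\ne\{1,n\}$, this holds because the swap has probability $1/2$ and preserves $\varepsilon$.
Otherwise $h(x^{\tau_r})=-h(x)$ and $p_{x_{r+1},x_r}=\varepsilon(x)=1-\varepsilon(x^{\tau_r})$, so both sides equal $\varepsilon(x)h(x)$.
Summing over $r$ and applying Lemma~\ref{lem:wilson} for the uniform chain to $h$, we get $L\mathfrak g=\gamma\mathfrak g$.
Finally, $\psi_{\mathfrak g}(n)=\phi(2)-\phi(1)\ne0$, so $\mathfrak g$ is not in the span of the $\mathfrak f_i$ with $i\in H$.
Hence $\dim U=n-1$.
\end{proof}

\end{document}
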